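\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\term}[1]{\textsf{\textbf{#1}}}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
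\numberwithin{equation}{section}

\title{Monomial degenerations of Koszul binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
LaClair, Mastroeni, McCullough, and Peeva showed that the graphs with Koszul binomial edge ideal are the strongly chordal claw-free graphs. We strengthen their theorem: the binomial edge ideal of every such graph degenerates flatly to a squarefree quadratic monomial ideal with the same graded Betti numbers. This also extends Peeva's theorem on closed graphs to all Koszul binomial edge ideals. We then ask whether the degeneration can be replaced by a quadratic Gr\"obner basis, after a change of coordinates and a lifting. It can when the clique number is at most five, and we show that this fails for clique number six. In particular, we obtain a Koszul algebra that has the Betti table of a quadratic monomial ideal but is not LG-quadratic.
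\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a field $\kk$, and let $I$ be a graded ideal containing no linear forms in a standard graded polynomial ring $S$ over $\kk$. One calls $I$ and $S/I$ \term{Koszul} when the minimal free resolution of $\kk$ over $S/I$ is linear. The basic examples are the quadratic monomial ideals, and the property is usually established by a reduction to that case; see \cite{Co}. The algebra $S/I$ is \term{G-quadratic} if $I$ has a quadratic Gr\"obner basis in some system of coordinates. It is \term{LG-quadratic} if it is the quotient of a G-quadratic algebra by a regular sequence of linear forms. Finally, put $\cO=\kk[\tau]_{(\tau)}$. We say that $I$ \term{degenerates} to an ideal $M$ if there is a linear change of coordinates $\varphi$ over $\kk(\tau)$ such that $M$ is obtained by setting $\tau=0$ in $\varphi(\kk(\tau)\otimes I)\cap(\cO\otimes S)$. Initial ideals are a special case. LG-quadratic algebras are Koszul, and so are ideals that degenerate to quadratic monomial ideals.

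We study these conditions for the following ideals, introduced in \cite{HHHKR} and \cite{Oh}.

\begin{defn}
Let $G$ be a simple graph on $\{1,\dots,n\}$, let $S_G=\kk[x_1,\dots,x_n,y_1,\dots,y_n]$, and put $f_{i,j}=x_iy_j-x_jy_i$. The \term{binomial edge ideal} of $G$ is $J_G=(f_{i,j}\mid ij\in E(G))$. The ring $R_G=S_G/J_G$ is $\ZZ^n$-graded by $\deg x_i=\deg y_i=\ee_i$.
\end{defn}

Three small graphs govern the subject. The \term{claw} is $K_{1,3}$, the \term{net} is a triangle with a pendant edge at each vertex, and the \term{tent} is a triangle with a new triangle erected on each edge. In the given coordinates, $J_G$ has a quadratic Gr\"obner basis exactly when $G$ is closed \cite{HHHKR,CR}, and the closed graphs are the chordal graphs with no induced claw, tent, or net \cite[7.10]{HHO}. For closed graphs, Peeva \cite{Pe} proved that $J_G$ and its lex initial ideal have the same Betti numbers. Building on work of Ene, Herzog, and Hibi \cite{EHH}, LaClair, Mastroeni, McCullough, and Peeva \cite{LMMP} proved that $J_G$ is Koszul exactly when $G$ is chordal, claw-free, and tent-free. Their proof deletes one edge at a time, and it does not relate $J_G$ to a quadratic monomial ideal.

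Our main result supplies such a monomial ideal for every Koszul binomial edge ideal. It is built from a \emph{closed layout}, a version of a closed order in which the vertices are arranged along a tree (Definition~\ref{def:layout}).

\begin{theorem}\label{main}
For a graph $G$ and any field $\kk$, the following are equivalent:
\begin{enumerate}
\item $J_G$ is Koszul.
\item $G$ is chordal, claw-free, and tent-free.
\item $G$ has a closed layout.
\item $J_G$ degenerates to a squarefree quadratic monomial ideal that has the same $\ZZ^n$-graded Betti numbers as $J_G$.
\end{enumerate}
When these conditions hold, the Betti numbers of $J_G$ do not depend on $\kk$, and the Koszul homology algebra $\Tor^{S_G}(R_G,\kk)$ is generated by its linear strand.
\end{theorem}

The implication (b)$\Rightarrow$(d) strengthens the main theorem of \cite{LMMP} and extends that of \cite{Pe}, and its proof uses neither. The last assertion answers, for binomial edge ideals, a question of Avramov whose answer is negative for Koszul algebras in general \cite{BDGMS}.

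It is natural to hope for more, namely that every Koszul $R_G$ is G-quadratic, or at least LG-quadratic. This holds for many graphs that are not closed, including the net, but it is false in general. Call a maximal clique $K$ of $G$ a \term{hub} if at least three components of $G\setminus K$ have a neighbor in $K$.

\begin{theorem}\label{second}
\leavevmode
\begin{enumerate}
\item Let $\kk$ be infinite and $J_G$ Koszul. If every component of $G$ has at most one hub, then $R_G$ is G-quadratic. If every block of $G$, viewed as a graph in its own right, has at most one hub, then $R_G$ is LG-quadratic.
\item If $J_G$ is Koszul and $G$ has clique number at most $5$, then $R_G$ is LG-quadratic.
\item There is a connected graph $D$ with two hubs such that, over every field, $R_D$ is LG-quadratic but not G-quadratic.
\item There is a $2$-connected graph $Z$ with two hubs and clique number $6$ such that, over every field, $R_Z$ is Koszul but not LG-quadratic.
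\end{enumerate}
\end{theorem}

So none of the bounds in (a) and (b) can be raised. Conca found a Koszul algebra that is not LG-quadratic because no quadratic monomial ideal has its $h$-polynomial \cite[1.20]{Co}. At the end of \cite[Section 1]{Co} he asked for an example without this obstruction. By Theorem~\ref{main}, the ring $R_Z$ is one; even its Betti table is that of a quadratic monomial ideal.

Theorem~\ref{main} is proved in Section~\ref{sec:deg}. The idea of degenerating along a tree comes from Cartwright and Sturmfels \cite[Section 4]{CS}, who indexed by trees the monomial degenerations of the ideal of all $2$-minors of a $2\times n$ matrix. This is the case of the complete graph. Section~\ref{sec:gb} constructs Gr\"obner bases, Section~\ref{sec:obs} treats $D$ and $Z$, and Section~\ref{sec:small} treats graphs with small clique number.

\section{Monomial Degenerations}\label{sec:deg}

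\noindent
We begin with the combinatorics. To distinguish the auxiliary trees from $G$, we call their vertices \term{nodes} and their edges \term{arcs}. Deleting an arc $i$ from a tree leaves two subtrees, the \term{sides} of $i$.

\begin{defn}\label{def:layout}
A \term{closed layout} of $G$ is a tree $T$ whose set of arcs is $V(G)$, such that for every $i$ and each side of $i$, the neighbors of $i$ in $G$ lying on that side form a clique.
\end{defn}

The closed graphs are, by definition, those having a closed layout that is a path. For $U\subseteq V(G)$, contracting the arcs outside $U$ gives a closed layout $T_U$ of the induced subgraph $G[U]$. If $v_0,\dots,v_r$ is an induced path in $G$, then $v_{s-1}$ and $v_{s+1}$ lie on different sides of $v_s$. Consequently,
\begin{equation}\label{eq:path}
\text{the vertices of an induced path of $G$ occur, in order, along a path of $T$.}
\end{equation}

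Let $K$ be a clique of a chordal graph $G$, and let $C$ be a component of $G\setminus K$. The \term{attachment} of $C$ is the set $A$ of vertices of $K$ having a neighbor in $C$. We use the standard fact that \emph{some vertex of $C$ is adjacent to all of $A$}. To see it, choose $c\in C$ with the most neighbors in $K$. If $a\in A$ is not one of them, take a shortest path in $C$ from $c$ to a neighbor $c'$ of $a$. By chordality, every neighbor of $c$ in $K$ is adjacent to $c'$, contradicting the choice of $c$.

\begin{lemma}\label{lem:hub}
Let $G$ be chordal, claw-free, and tent-free.
\begin{enumerate}
\item If $K$ is a hub, the attachments of the components of $G\setminus K$ are pairwise disjoint.
\item The triangle of an induced net lies in a hub $K$ such that the three leaves of the net lie in different components of $G\setminus K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C_1,C_2,C_3$ be components with nonempty attachments $A_1,A_2,A_3$, and choose $c_i\in C_i$ adjacent to all of $A_i$. As $K$ is maximal, $A_i\ne K$. As $G$ is claw-free, $A_1\cap A_2\cap A_3=\varnothing$, and any two of the $A_i$ that meet have union $K$. Suppose $A_1$ meets $A_2$. Then $A_3$ meets one of them, say $A_1$, so $A_3$ contains the nonempty subset $K\setminus A_1$ of $A_2$. Thus all three pairwise intersections are nonempty. One vertex from each, together with $c_1,c_2,c_3$, induces a tent.

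(b) Let $a,b,c$ be the triangle and $a',b',c'$ the corresponding leaves. Suppose a vertex $d\neq c$ is adjacent to $a$ and $b$ but not to $c$. Claw-freeness at $a$ and $b$ makes $d$ adjacent to $a'$ and $b'$, and then $\{a,b,d,a',b',c\}$ induces a tent. So a vertex outside the triangle with two neighbors in it has three. Two such vertices $d,d'$ are adjacent. Otherwise each leaf is adjacent to $d$ or $d'$, say $a'$ and $b'$ are both adjacent to $d$, and $\{d,a',b',c\}$ induces a claw. Hence these vertices form, with $a,b,c$, a maximal clique $K$. No vertex outside $K$ is adjacent to two of $a,b,c$, so no attachment contains two of them. The assertion follows.
\end{proof}

The next construction glues closed graphs along hubs. It is in the spirit of the compositions of linear interval strips in \cite{ChS}; see also \cite{Gr} for the clique trees of chordal claw-free graphs.

\begin{prop}\label{prop:layout}
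Every chordal, claw-free, tent-free graph $G$ has a closed layout. If $G$ is connected and has at most one hub, the layout can be chosen with at most one node of degree greater than two.
\end{prop}

\begin{proof}
We use induction on $n$. Layouts of the components can be glued at a node, so assume $G$ is connected. If $G$ has no hub, it is net-free by Lemma~\ref{lem:hub}(b), hence closed by \cite[7.10]{HHO}.

Otherwise let $K$ be a hub, and let $C_1,\dots,C_r$ be the components of $G\setminus K$, with attachments $A_1,\dots,A_r$. For each $i$ choose $j\ne i$ and adjacent vertices $v_i\in A_j$ and $w_i\in C_j$. The graph $G_i=G[C_i\cup A_i\cup\{v_i,w_i\}]$ is connected and smaller than $G$, so it has a closed layout $T_i$. By Lemma~\ref{lem:hub}(a), the only neighbor of $w_i$ in $G_i$ is $v_i$, and the other neighbors of $v_i$ in $G_i$ are the elements of $A_i$. By \eqref{eq:path}, one side $T_i'$ of $v_i$ has arc set $C_i\cup A_i$. Let $o_i$ be the end of $v_i$ in $T_i'$. Form $T$ from the trees $T_i'$ by identifying all the $o_i$ to a node $o$, and adding a pendant arc at $o$ for each vertex of $K\setminus\bigcup A_i$.

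The neighbors of these pendant arcs lie in $K$. For an arc in $C_i$ the required condition is inherited from $T_i$, and the same holds for the side of an arc $u\in A_i$ that does not contain $o$. Consider a neighbor of $u$ on the side containing $o$. If it lies in $T_i'$, it is adjacent to $v_i$ because $T_i$ is closed, so it belongs to $A_i$. If it lies outside $T_i'$, it belongs to $K$ by Lemma~\ref{lem:hub}(a). Thus $T$ is a closed layout.

If $K$ is the only hub, then $G_i$ is net-free by Lemma~\ref{lem:hub}(b), since it meets only two components of $G\setminus K$. We may then take every $T_i$ to be a path.
\end{proof}

For the rest of this section, $T$ is a closed layout of $G$ with a root node $o$. Write $i\prec j$ if $j$ lies on the side of $i$ not containing $o$, and number the arcs so that $i\prec j$ implies $i<j$. For $i\neq j$ put
\[
z_{ij}=\begin{cases}y_i&\text{if } i\prec j,\\ x_i&\text{otherwise,}\end{cases}
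\qquad\qquad
M_T=\big(z_{ij}z_{ji}\mid ij\in E(G)\big).
\]
The two variables $x_i,y_i$ of the $i$-th \term{column} correspond to the two sides of $i$: we have $z_{ij}=z_{ik}$ exactly when $j$ and $k$ lie on the same side. Since $T$ is closed,
\begin{equation}\label{eq:tri}
\text{two generators of $M_T$ with a common variable come from edges of a triangle.}
\end{equation}

Set $c_i=\sum_{h\preceq i}\tau^{2h-1}$, and define $\varphi(x_i)=x_i$ and $\varphi(y_i)=c_ix_i+\tau^{2i}y_i$. For $i<j$,
\[
\varphi(f_{i,j})=(c_j-c_i)x_ix_j+\tau^{2j}x_iy_j-\tau^{2i}x_jy_i .
\]
If $i\prec j$, then $\tau^{2i+1}$ divides $c_j-c_i$. If not, then $\tau^{2i-1}$ occurs in $c_i$ but not in $c_j$. In both cases, dividing $\varphi(f_{i,j})$ by a sign and a power of $\tau$ gives a quadric $F_{ij}=F_{ji}$ in $\cO\otimes S_G$ that is congruent to $z_{ij}z_{ji}$ modulo $\tau$. Put $\cJ=(F_{ij}\mid ij\in E(G))$ and $\cR=(\cO\otimes S_G)/\cJ$. Then $\cR/\tau\cR=S_G/M_T$ and $\cR[\tau^{-1}]\cong\kk(\tau)\otimes R_G$ as $\ZZ^n$-graded algebras.

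\begin{prop}\label{prop:flat}
The ring $\cR$ is flat over $\cO$. Hence $J_G$ degenerates to $M_T$, and the two ideals have the same $\ZZ^n$-graded Hilbert function.
\end{prop}

\begin{proof}
It suffices to lift every syzygy of the monomials $z_{ij}z_{ji}$ to a syzygy of the $F_{ij}$. Indeed, given $\tau h=\sum a_{ij}F_{ij}$, we can then subtract a syzygy to make all $a_{ij}$ divisible by $\tau$, so that $h\in\cJ$.

The syzygies of monomials are generated by those between pairs, and the Koszul syzygy of a coprime pair lifts. By \eqref{eq:tri}, the syzygy of any other pair has degree $\ba=\ee_i+\ee_j+\ee_k$ for a triangle $ijk$. The tree $T_{\{i,j,k\}}$ is a path or a star. Up to renaming, the three generators are accordingly $y_ix_j,y_ix_k,y_jx_k$ or $x_ix_j,x_ix_k,x_jx_k$. In both cases $\dim(S_G/M_T)_\ba=4=\dim(R_G)_\ba$, so $\cR_\ba$ is a free $\cO$-module. If $z_{ij}=z_{ik}$, we have $z_{ki}F_{ij}-z_{ji}F_{ik}=\tau h$ for some $h$, and freeness gives $h\in\cJ$. This provides the lift.
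\end{proof}

To compare Betti numbers we use the product on the Koszul homology $\HH(A)$ of an algebra $A$ with respect to the variables. Its \term{linear strand} is $\bigoplus_i\HH_i(A)_{i+1}$. Let $\Gamma$ be the graph on the $2n$ variables whose edge ideal is $M_T$. For distinct elements $p,q$ of a set $W$ of variables, say that $q$ \term{dominates} $p$ in $W$ if every neighbor of $p$ in $W\setminus q$ is a neighbor of $q$.

\begin{lemma}\label{lem:dom}
In every set $W$ of at least two variables, some element dominates another.
\end{lemma}

\begin{proof}
An element with at most one neighbor in $W$ is dominated, so assume there is none. Passing to a component, assume that $\Gamma[W]$ is connected. Let $U$ be the set of columns meeting $W$. Then $G[U]$ is connected and $|U|\ge3$. We work in $T_U$. Let $i$ be the first arc of a longest path, and let $o'$ be its inner node.

If $o'$ has degree at least three, let $j$ be a second pendant arc at $o'$. If $o'$ has degree two, let $j$ be the other arc at $o'$. In both cases, all arcs $k\in U\setminus\{i,j\}$ lie on one side of $i$ and on one side of $j$, and $z_{ki}=z_{kj}$. So $p=z_{ik}$ and $q=z_{jk}$ do not depend on $k$. The other two variables in columns $i$ and $j$ have at most one neighbor in $W$. Hence they are not in $W$, and $p,q\in W$.

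No arc separates $i$ from $j$, so $ij\in E(G)$ by \eqref{eq:path}. A neighbor of $p$ in $W\setminus q$ has the form $z_{ki}$ with $k\ne j$ and $ik\in E(G)$. Since $j$ and $k$ lie on the same side of $i$, we get $jk\in E(G)$. Thus $z_{ki}=z_{kj}$ is a neighbor of $q$.
\end{proof}

Domination is a familiar tool for splitting independence complexes \cite{En,Ad}. The next lemma keeps track of products as well. Its conclusion is known for edge ideals of forests \cite{Di}.

\begin{lemma}\label{lem:gen}
The algebra $\HH(S_G/M_T)$ is generated by its linear strand, and the multigraded Betti numbers of $M_T$ do not depend on $\kk$.
\end{lemma}

\begin{proof}
Let $\KK$ be the Koszul complex of $S_G/M_T$, with an exterior generator $\theta_q$ for each variable $q$. For a set $W$ of variables, let $\KK_W$ be the component of squarefree multidegree $W$. It has a basis of elements $\prod_{p\in F}p\prod_{p\in W\setminus F}\theta_p$, where $F\subseteq W$ is independent in $\Gamma$. By Hochster's formula \cite[5.12]{MS}, the Koszul homology is the direct sum of the $\HH_W=\HH(\KK_W)$, and $\HH_W=0$ if $\Gamma[W]$ has an isolated vertex. We argue by induction on $|W|$, the case $|W|\le 1$ being trivial.

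The contraction $\rho_q=\partial/\partial\theta_q$ is a derivation of $\KK$ that anticommutes with the differential and preserves the strands. Let $q\in W$, let $N$ be its set of neighbors in $W$, and put $W'=W\setminus(N\cup q)$. The element $\zeta=q\prod_{r\in N}\theta_r$ is a cycle in the linear strand, and up to signs there is an exact sequence of complexes
\[
0\longrightarrow\KK_{W'}\xrightarrow{\ \zeta\ }\KK_W\xrightarrow{\ \rho_q\ }\KK_{W\setminus q}\longrightarrow0 .
\]
Its connecting map is $\pm\prod_{r\in N}\rho_r$. If $q$ dominates $p$ in $W$, this map factors through $\HH_{W'\cup p}$, which vanishes because $p$ is isolated in $W'\cup p$. So in that case
\begin{equation}\label{eq:ses}
0\longrightarrow\HH_{W'}\xrightarrow{\ \zeta\ }\HH_W\xrightarrow{\ \rho_q\ }\HH_{W\setminus q}\longrightarrow0
\end{equation}
is exact. With Lemma~\ref{lem:dom}, this gives a recursion for the Betti numbers that does not involve $\kk$.

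By induction, $\zeta\HH_{W'}$ lies in the subalgebra generated by the linear strand, and $\HH_{W\setminus q}$ is spanned by products $\alpha_1\cdots\alpha_r$ of linear classes $\alpha_s\in\HH_{W_s}$, where the $W_s$ partition $W\setminus q$. Say $p\in W_1$. Since $q$ dominates $p$ in $W_1\cup q$, the sequence \eqref{eq:ses} for that set gives a linear class $\alpha_1'\in\HH_{W_1\cup q}$ with $\rho_q(\alpha_1')=\alpha_1$. Then $\rho_q(\alpha_1'\alpha_2\cdots\alpha_r)=\alpha_1\cdots\alpha_r$, which completes the induction.
\end{proof}

\begin{lemma}\label{lem:lift}
The image of $\HH(\cR)\to\HH(S_G/M_T)$ contains the linear strand.
\end{lemma}

\begin{proof}
Suppose $\HH_W$ contains a nonzero linear class. By Hochster's formula, $W$ is the union of two disjoint nonempty sets that are completely joined in $\Gamma$. The neighbors of a variable lie in distinct columns, and these columns form a clique of $G$. Hence the elements of $W$ lie in distinct columns forming a clique $U$. The class has degree $\ba=\sum_{i\in U}\ee_i$ and homological degree $d=|U|-1$.

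By Proposition~\ref{prop:flat}, the ideal $M_{T_U}$ has the multigraded Hilbert function of the ideal of $2$-minors of a generic $2\times|U|$ matrix. Every such ideal is Cohen--Macaulay \cite[2.6]{CS}. As its $h$-polynomial is $1+dt$, it has a linear resolution. Therefore $\HH_{d-1}(S_G/M_T)_\ba=0$, and flatness gives an exact sequence
\[
\HH_d(\cR)_\ba\longrightarrow\HH_d(S_G/M_T)_\ba\longrightarrow\HH_{d-1}(\cR)_\ba\xrightarrow{\ \tau\ }\HH_{d-1}(\cR)_\ba\longrightarrow0 .
\]
By Nakayama's lemma $\HH_{d-1}(\cR)_\ba=0$, so the first map is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (a)$\Rightarrow$(b) is due to Ene, Herzog, and Hibi \cite{EHH}; a proof in all characteristics is given in \cite[Section 4]{LMMP}. Proposition~\ref{prop:layout} gives (b)$\Rightarrow$(c). For (d)$\Rightarrow$(a), recall that quadratic monomial ideals are Koszul, and that the graded Betti numbers of the residue field, being computed by the bar complex, are upper semicontinuous in flat families.

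Assume (c). The map $\HH(\cR)\to\HH(S_G/M_T)$ is a homomorphism of algebras, so it is onto by Lemmas~\ref{lem:gen} and~\ref{lem:lift}. The long exact sequence for multiplication by $\tau$ on $\cR$ now shows that $\tau$ is injective on $\HH(\cR)$, with cokernel $\HH(S_G/M_T)$. So each $\HH_i(\cR)_\ba$ is a free $\cO$-module of rank $\beta_{i,\ba}(S_G/M_T)$. After inverting $\tau$ we see that this rank is also $\beta_{i,\ba}(R_G)$. This proves (d) and, by Lemma~\ref{lem:gen}, the independence of $\kk$. By Nakayama's lemma $\HH(\cR)$ is generated by its linear strand. The same then holds for $\kk(\tau)\otimes\HH(R_G)$, and so for $\HH(R_G)$.
\end{proof}

\section{Hubs and Quadratic Gr\"obner Bases}\label{sec:gb}

\noindent
When the layout branches only once, $M_T$ is an initial ideal of $J_G$ in suitable coordinates. The two propositions below prove Theorem~\ref{second}(a).

\begin{prop}\label{prop:G}
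Let $\kk$ be infinite and $J_G$ Koszul. If every component of $G$ has at most one hub, then $R_G$ is G-quadratic.
\end{prop}

\begin{proof}
Tensor products of G-quadratic algebras are G-quadratic, so assume $G$ is connected. By Proposition~\ref{prop:layout}, there is a closed layout $T$ consisting of paths that issue from the root. Choose $\gamma_1,\dots,\gamma_n\in\kk$ such that $\gamma_i=\gamma_j$ exactly when $i$ and $j$ lie on the same one of these paths. The substitution $y_i\mapsto y_i+\gamma_ix_i$ sends $f_{i,j}$ to
\[
(\gamma_j-\gamma_i)x_ix_j+x_iy_j-x_jy_i .
\]
In the lex order with $x_n>\dots>x_1>y_n>\dots>y_1$, the leading monomial is $z_{ij}z_{ji}$. So the initial ideal contains $M_T$, and it equals $M_T$ by Proposition~\ref{prop:flat}.
\end{proof}

Splitting a graph at its cut vertices by a regular sequence goes back to \cite{RR,EHH}. Layouts give a quick proof of the form we need.

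\begin{prop}\label{prop:blocks}
If $J_G$ is Koszul, then $R_G$ is the quotient of $R'=\bigotimes_BR_B$, taken over the blocks $B$ of $G$, by a regular sequence of linear forms. In particular, the $h$-polynomial of $R_G$ is the product of those of the $R_B$, and $R_G$ is LG-quadratic if every $R_B$ is G-quadratic.
\end{prop}

\begin{proof}
We obtain $R_G$ from $R'$ by identifying the copies of each column, that is, by factoring out $m=2(\sum_B|V(B)|-n)$ linear forms. Let $T$ be a closed layout of $G$. The ideal $M_T$ is the sum of the ideals $M_{T_B}$, and by \eqref{eq:tri} their generators involve pairwise disjoint sets of variables. Proposition~\ref{prop:flat} therefore gives $\Hilb(R_G)=(1-t)^m\Hilb(R')$. This equality characterizes regular sequences of $m$ linear forms \cite[3.2]{St}.
\end{proof}

\section{Obstructions to Quadratic Gr\"obner Bases}\label{sec:obs}

\noindent
We now have to deal with arbitrary coordinates. In this section $S$ is a polynomial ring with a monomial order, and the $x_i,y_i$ are linearly independent linear forms in $S$, which need not span $S_1$. The word \emph{variable} refers to the variables of $S$, and $\init$ denotes the leading monomial, with $\init(0)$ smaller than every monomial. For a subspace $L\subseteq S_1$, we write $\init L$ for the set of leading variables of its nonzero elements.

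Put $V_i=\langle x_i,y_i\rangle$. For $\lambda\in\kk^2$ put $\lambda(i)=\lambda_1x_i+\lambda_2y_i$. We extend the notations $\lambda(u)$ and $f_{u,u'}$ by linearity to formal linear combinations $u,u'$ of vertices. For a graph $F$, regard $J_F$ as an ideal of $S$, and let $\cM_F$ be the set of leading monomials of its quadrics. Call $F$ \term{good} if $\cM_F$ generates $\init(J_F)$.

Let $\cM$ be a set of quadratic monomials, squares allowed. For a variable $p$ put $N_\cM(p)=\{r\mid pr\in\cM\}$ and $\delta_\cM(p)=|N_\cM(p)|$. Let $\sigma(\cM)$ be the dimension of the space of linear syzygies of $\cM$. Counting cubic monomials gives
\begin{equation}\label{eq:add}
\sigma(\cM\cup\{pq\})=\sigma(\cM)+|N_\cM(p)\cup N_\cM(q)|\qquad\text{for } pq\notin\cM .
\end{equation}
The \term{components} of $\cM$ are the classes of the equivalence relation generated by sharing a variable. The $h$-polynomial of $S/(\cM)$ is the product of the $h$-polynomials of the components. If a component has $h$-polynomial $1+ct+c't^2+\cdots$, then $c\geq1$ is its height, and it has $\binom{c+1}{2}-c'$ elements. Finally, let $\sigma(F)$ be twice the number of triangles of $F$.

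\begin{lemma}\label{lem:basic}
Let $F$ be a graph.
\begin{enumerate}
\item The space of linear syzygies of $J_F$ is the direct sum, over the triangles $ijk$, of the two-dimensional spaces of relations $\lambda(i)f_{j,k}-\lambda(j)f_{i,k}+\lambda(k)f_{i,j}=0$. We have $\sigma(\cM_F)\ge\sigma(F)$, with equality exactly when $F$ is good.
\item Let $F$ be good, and choose monic quadrics $g_m\in J_F$ with $\init g_m=m$ for $m\in\cM_F$. Suppose $r_1m_1=r_2m_2$ for variables $r_1,r_2$ and distinct $m_1,m_2\in\cM_F$. Then there is a linear syzygy $\sum\ell_mg_m=0$ with $\init\ell_{m_1}=r_1$, $\init\ell_{m_2}=r_2$, and $\init(\ell_m)m<r_1m_1$ for all other $m$.
\item Let $F$ be good and connected, let $i\ne j$ be vertices of $F$, and let $\lambda\neq0$. Then $\init\lambda(i)$ and $\init\lambda(j)$ cannot be distinct variables that are both absent from $\cM_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
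(a) By the $\ZZ^n$-grading, the first statement reduces to graphs on at most three vertices, where it is clear. The inequality says that $\dim(\cM_F)_3\le\dim(J_F)_3$. If equality holds, all S-pairs of degree three reduce to zero, and Buchberger's criterion applies.

(b) Reduce the S-pair of $g_{m_1}$ and $g_{m_2}$ to zero.

(c) Otherwise $\lambda(i),\lambda(j)$ is a regular sequence on $S/J_F$. Row operations preserve $J_F$, so assume $\lambda=(0,1)$. Let $w$ be the product of the $x_k$ over the interior vertices of a path from $i$ to $j$. Then $wx_iy_j-wx_jy_i\in J_F$, while $wx_i\notin J_F+(y_i)$. So $y_j$ is a zerodivisor modulo $J_F+(y_i)$.
\end{proof}

Let $D$ consist of the triangles $\{0,1,2\}$ and $\{0,3,4\}$, which are its hubs, together with an outer triangle on two new vertices attached at each of $1,2,3,4$. It is chordal, claw-free, and tent-free, and its blocks are triangles. So $R_D$ is LG-quadratic with $h$-polynomial $(1+2t)^6$ by Proposition~\ref{prop:blocks}.

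\begin{proof}[Proof of Theorem~\ref{second}\textup{(c)}]
Suppose $D$ is good. Then $|\cM_D|=18$ and $\sigma(\cM_D)=12$. By \eqref{eq:add}, a component with $e$ elements has $\sigma\ge e-1$, so there are at least six components. Hence there are exactly six, each with $h$-polynomial $1+2t$, three elements, and $\sigma=2$. Every $\cN\subseteq\cM_D$ thus satisfies $\sigma(\cN)\le\frac23|\cN|$, with equality only for unions of components. By Lemma~\ref{lem:basic}(a), every union $F$ of triangles of $D$ is good, and $\cM_F$ is a union of components.

We claim that $\cM_B\ne\cM_{B'}$ for distinct triangles $B,B'$. Write $\cM_{B\cup B'}=\cM_B\cup\{m_1,m_2,m_3\}$, where the $m_k$ form a component and $m_2$ shares a variable with both $m_1$ and $m_3$. There are variables $r_1,r_3$ dividing $m_2$ such that $r_1m_1$ and $r_3m_3$ are multiples of $m_2$. Apply Lemma~\ref{lem:basic}(b) to these two relations, with $g_m\in J_B$ for $m\in\cM_B$, and let $(\ell_k)$ and $(\ell_k')$ be the coefficients of the $g_{m_k}$. By Lemma~\ref{lem:basic}(a), both triples are syzygies of the basis of $(J_{B'})_2$ that is congruent to the $g_{m_k}$ modulo $J_B$. Hence the minor $\ell_1\ell_3'-\ell_3\ell_1'$ lies in $J_{B'}$. Its leading monomial is $r_1r_3$. So $\cM_{B'}$ is the component containing $m_2$, and the claim follows.

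If $v\in B\cap B'$, then both $J_B$ and $J_{B'}$ contain a nonzero quadric in the ideal $(V_v)$. So one of the two variables in $\init V_v$ occurs in $\cM_B$, and the other occurs in $\cM_{B'}$. By symmetry, assume that the larger variable $z$ of $\init V_0$ occurs in the component of $\{0,3,4\}$. Choose $\lambda$ and $\mu$ such that $\init\lambda(1)$ and $\init\mu(2)$ occur in the components of the outer triangles at $1$ and $2$. By Lemma~\ref{lem:basic}(c) for the triangle $\{0,1,2\}$, the vectors $\lambda$ and $\mu$ are independent. Then $\lambda(0)$ or $\mu(0)$ has leading variable $z$, which contradicts Lemma~\ref{lem:basic}(c) for the same triangle.
\end{proof}

The graph $Z$ is a $2$-connected analogue of $D$. It has $20$ vertices: $s$, $s'$, and four \term{legs}
\[
a_1,\dots,a_4,\qquad b_1,\dots,b_5,\qquad c_1,\dots,c_4,\qquad d_1,\dots,d_5 .
\]
Its $49$ edges are those of the two cliques
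\[
K=\{s,s',a_1,a_2,b_1,b_2\},\qquad K'=\{s,s',c_1,c_2,d_1,d_2\},
\]
together with $\alpha_j\alpha_{j-1}$ and $\alpha_j\alpha_{j-2}$ for each leg $\alpha$ and each $j\ge3$. The hubs are $K$ and $K'$. To get a closed layout, take a path with arcs $s,s'$, and attach the legs $a,b$ as paths at one end and the legs $c,d$ at the other. So $R_Z$ is Koszul. We first show that it has only trivial liftings.

\begin{lemma}\label{lem:rigid}
Let $R'$ be a standard graded algebra, and let $w=w_1,\dots,w_r$ be a regular sequence of linear forms with $R'/(w)\cong R_Z$. Then $R'\cong R_Z[w]$.
\end{lemma}

\begin{proof}
We use only that every edge of $Z$ lies in a triangle, and that the neighbors of each vertex induce a connected graph. Write $R'=S_Z[w]/J'$. Since $w$ is regular, $J'\cap(w)=(w)J'$. So $J'$ is generated by quadrics $g_{ij}=-g_{ji}$ congruent to $f_{i,j}$ modulo $(w)$, and for each triangle $ijk$ there are $\omega_e\in\langle w\rangle$ with
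\begin{equation}\label{eq:liftsyz}
x_ig_{jk}-x_jg_{ik}+x_kg_{ij}=\textstyle\sum_e\omega_eg_e .
\end{equation}
Fix $m$, let $\psi_{ij}\in(S_Z)_1$ be the coefficient of $w_m$ in $g_{ij}$, and let $\psi_{ij}^h$ be its component in $V_h$. Then $x_i\psi_{jk}-x_j\psi_{ik}+x_k\psi_{ij}\in J_Z$. For $h\ne i,j$, the component of degree $\ee_k+\ee_h$ gives $x_k\psi_{ij}^h\in J_Z$, so $\psi_{ij}^h=0$. Write $\psi_{ij}^j=\xi_{ij}y_j-\eta_{ij}x_j$. The component of degree $\ee_j+\ee_k$ gives $(\xi_{ij},\eta_{ij})=(\xi_{ik},\eta_{ik})$. By connectedness this pair depends only on $i$; call it $(\xi_i,\eta_i)$. The substitution $x_i\mapsto x_i-\xi_iw_m$, $y_i\mapsto y_i-\eta_iw_m$ makes all $\psi_{ij}$ zero.

After doing this for every $m$, we have $g_{ij}-f_{i,j}\in\kk[w]$. The part of \eqref{eq:liftsyz} that is linear in $w$ now forces $\omega_e=0$, and the quadratic part then forces $g_{ij}=f_{i,j}$.
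\end{proof}

It remains to show that $Z$ is never good. A \term{truncation} is an induced subgraph of $Z$ obtained by shortening the legs, each keeping at least one vertex. Let $F'$ be a truncation in which some leg ends with $j,i,v$, in this order, and put $F=F'\setminus v$. Then
\[
J_F:f_{v,i}=J_F,\qquad (J_F,f_{v,i}):f_{v,j}=J_F+(V_i).
\]
Both are instances of \cite[2.9]{LMMP}: if $G$ and $G\setminus e$ are chordal, and the edge $e$ lies in no induced claw and in a unique maximal clique $U$, then $J_{G\setminus e}:f_e=J_{G\setminus e}+(V_k\mid k\in U\setminus e)$. Consequently
\begin{equation}\label{eq:ear}
\Hilb(J_{F'}/J_F)=t^2\Hilb(S/J_F)+t^2\Hilb\big(S/(J_F+(V_i))\big).
\end{equation}

\begin{lemma}\label{lem:big}
If $Z$ is good, then every component of $\cM_Z$ has at least $20$ elements.
\end{lemma}

\begin{proof}
For a truncation $F$ put $h_F=(1-t)^{|V(F)|+1}\Hilb(R_F)$. Suppose first that all the leg lengths $l_\alpha$ are at most $2$, and put $p=l_a+l_b$ and $q=l_c+l_d$. In multidegrees involving $s$ or $s'$, the ring $R_F$ agrees with that of the complete graph. In the other multidegrees it agrees with that of the disjoint union of cliques of sizes $p$ and $q$. The ring of an $m$-clique has Hilbert series $(1+(m-1)t)/(1-t)^{m+1}$, so
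\[
h_F=1+t+(p+q)t+pq\,t^2(1-t).
\]
This is an affine function of each $l_\alpha$. By \eqref{eq:ear} we have $h_{F'}=(1+t)h_F-t^2h_{F\setminus i}$, which is a linear recurrence in each leg length. Its solutions with $A_1=A_2=1$ and with $B_1=1$, $B_2=2$ satisfy
\begin{align*}
A_4&=1+2t-t^2-t^3, & A_5&=1+3t-3t^3,\\
B_4&=2+4t-t^2-t^3, & B_5&=2+6t+t^2-4t^3.
\end{align*}
With $P=A_4A_5$ and $Q=A_4B_5+B_4A_5$ we obtain
\[
h_Z=(1+t)P^2+2tPQ+t^2(1-t)Q^2=h_1h_2,
\]
where $h_1=P+tQ$ and $h_2=(1+t)P+t(1-t)Q$. Explicitly,
\begin{align*}
h_1&=1+9t+25t^2+15t^3-29t^4-27t^5+9t^6+7t^7,\\
h_2&=1+10t+26t^2-58t^4-16t^5+42t^6+4t^7-7t^8.
\end{align*}
Modulo $2$ these are $(t-1)^7$ and $(t-1)^8$, while $h_1(1)=10$ and $h_2(1)=2$. So $h_Z$ is the $h$-polynomial of $R_Z$, and both factors are irreducible over $\ZZ$ by Eisenstein's criterion. A component of $\cM_Z$ therefore has $h$-polynomial $h_1$, $h_2$, or $h_Z$, and so it has $20$, $29$, or $49$ elements.
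\end{proof}

Let $H$ be the truncation whose legs all have length three. It has $12$ fewer edges than $Z$.

\begin{lemma}\label{lem:trunc}
Suppose $Z$ is good. Then
\begin{equation}\label{eq:sigma}
\sigma(\cN)\le\sigma(Z)-|\cM_Z\setminus\cN|\qquad\text{whenever }\cM_H\subseteq\cN\subseteq\cM_Z .
\end{equation}
For every truncation $F\supseteq H$, equality holds for $\cN=\cM_F$, the graph $F$ is good, and every component of $\cM_F$ has at least $8$ elements.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:big}, $\cN$ meets every component of $\cM_Z$. So the missing monomials can be added one at a time, each sharing a variable with one already present. Each step raises $\sigma$ by \eqref{eq:add}, which gives \eqref{eq:sigma}. For $\cN=\cM_F$ the right side equals $\sigma(F)$, since each deleted vertex accounts for two edges and one triangle. By Lemma~\ref{lem:basic}(a), equality holds and $F$ is good. Each step then raises $\sigma$ by exactly one, so by \eqref{eq:add} no step joins two components. Thus every component of $\cM_F$ has at least $20-12$ elements.
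\end{proof}

The next lemma recovers the shape of the initial ideal at the end of a leg.

\begin{lemma}\label{lem:end}
Suppose $Z$ is good. Let $F\supseteq H$ be a truncation in which the leg $\alpha$ has length three, and let $F'$ be obtained by adding $\alpha_4$. There are $\lambda\ne0$ and a basis $u,u'$ of the span of $\alpha_2,\alpha_3$ such that $q=\init\lambda(u)$ and $p=\init\lambda(u')$ satisfy
\[
\delta_{\cM_F}(q)=0<\delta_{\cM_{F'}}(q),\qquad
\delta_{\cM_F}(p)=1<\delta_{\cM_{F'}}(p),\qquad
p\mid\init f_{\alpha_2,\alpha_3}.
\]
\end{lemma}

\begin{proof}
Write $\cM=\cM_F$, $N=N_\cM$, $\delta=\delta_\cM$, and $\cM_{F'}=\cM\cup\{m_1,m_2\}$. Adding both monomials raises $\sigma$ by two, so one of them, say $m_1$, shares a variable with $\cM$. By \eqref{eq:sigma}, adding $m_1$ raises $\sigma$ by exactly one, and then so does adding $m_2$. Thus there are variables $r_1,r_2$ with
\[
(\cM):m_1=(\cM,r_1),\qquad(\cM,m_1):m_2=(\cM,m_1,r_2).
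\]
Let $\epsilon=0$ if $r_2\mid m_1$, and $\epsilon=1$ otherwise. Put $\nu=\dim S_1$ and $e=|\cM|$. Computing $\dim(J_{F'}/J_F)_4$ from these colon ideals and from \eqref{eq:ear} gives
\[
2\binom\nu2-2e+\delta(r_1)+\delta(r_2)-\epsilon=\binom{\nu+1}2-e+\binom{\nu-1}2-(e-2),
\]
that is,
\begin{equation}\label{eq:degs}
\delta(r_1)+\delta(r_2)=3+\epsilon .
\end{equation}

Choose the $g_m$ of Lemma~\ref{lem:basic}(b) for $F'$ so that $g_m\in J_F$ for $m\in\cM$. Modulo $J_F$ we have $g_{m_1}\equiv f_{\alpha_4,u'}$ and $g_{m_2}\equiv-f_{\alpha_4,u}$ for a basis $u,u'$ of the span of $\alpha_2,\alpha_3$. Only one triangle of $F'$ contains $\alpha_4$. So in any linear syzygy, the coefficients of $g_{m_1}$ and $g_{m_2}$ have the form $\lambda(u)$ and $\lambda(u')$. Lemma~\ref{lem:basic}(b) gives $\mu$ and $\lambda$ with
\begin{equation}\label{eq:rows}
\begin{aligned}
\init\mu(u)&=r_1, &\qquad \init(\mu(u'))\,m_2&<r_1m_1,\\
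\init\lambda(u')&=r_2, & \init(\lambda(u))\,m_1&\le r_2m_2,
\end{aligned}
\end{equation}
where we choose $\lambda$ to make the last inequality an equality if $m_1\mid r_2m_2$. The quadric $\mu(u)\lambda(u')-\mu(u')\lambda(u)$ is a scalar multiple of $f_{\alpha_2,\alpha_3}$, and its leading monomial is $r_1r_2$. Hence $r_1r_2=\init f_{\alpha_2,\alpha_3}\in\cM$.

Suppose $\epsilon=1$. There are variables $p_1\mid m_1$ and $p_2\mid m_2$ with $N(p_1)=\{r_1\}$ and $N(p_2)=\{r_2\}$. Now $N(r_1)$ contains the distinct variables $p_1$ and $r_2$. It follows that $p_2\ne r_1$, so $N(r_2)$ contains the distinct variables $p_2$ and $r_1$. By \eqref{eq:degs} these two sets have no other elements. So $\{p_1r_1,r_1r_2,r_2p_2\}$ is a component of $\cM$, contradicting Lemma~\ref{lem:trunc}.

Thus $\epsilon=0$. Put $p=r_2$ and write $m_1=pz$. Then $N(p)=\{r_1\}$, and $\delta(r_1)=2$ by \eqref{eq:degs}. Let $N'=N_{\cM\cup\{m_1\}}$. Every variable $v$ dividing $m_2$ has $N'(v)\subseteq\{p\}$, and so differs from $r_1$. One such variable lies in $N'(p)=\{r_1,z\}$, hence $m_2=zq$ for some variable $q$. Since $q\notin N(p)$ and $N(q)\subseteq\{p\}$, we get $\delta(q)=0$. Finally $qm_1=pm_2$, so \eqref{eq:rows} gives $\init\lambda(u)=q$. The two strict inequalities hold because $p\mid m_1$ and $q\mid m_2$.
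\end{proof}

We will carry this information from the ends of the legs to the vertex $s$ by taking colon ideals. Let $J$ be an ideal whose initial ideal is generated by a set $\cM$ of quadratic monomials. Call a subspace $L\subseteq S_1$ \term{tame} if $\init(J+(L))=(\cM,\init L)$. A related notion is used in \cite[Section 3]{BNTW} to construct Koszul filtrations.

\begin{lemma}\label{lem:tame}
\leavevmode
\begin{enumerate}
\item $L$ is tame if and only if at most $\dim(J_2\cap(L))$ elements of $\cM$ are divisible by a variable in $\init L$.
\item Let $L\subsetneq L^+=L+\langle\ell\rangle$ be tame, where $z=\init\ell\notin\init L$, and let $C$ be the space of linear forms in $(J+(L)):\ell$. Then $C$ is tame, and $\init C=\init L\cup N_\cM(z)$.
\item In the situation of \textup{(b)}, let $E$ be tame with $\init E\cap\init L^+=\varnothing$ and $E\cap C=0$. Then $\init E\cap\init C=\varnothing$.
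\end{enumerate}
\end{lemma}

\begin{proof}
(a) The condition says that the inclusion $(\cM,\init L)\subseteq\init(J+(L))$ is an equality in degree two. In the union of Gr\"obner bases of $J$ and $(L)$, the only S-pairs left to check have degree two.

(b) Put $I=(J+(L)):\ell$. Then $\init(I)\subseteq(\cM,\init L):z=(\cM,\init L,N_\cM(z))$. Both ideals have the same Hilbert series, because $L$ and $L^+$ are tame. So they are equal. This determines $\init C$, and $C$ is tame since $J+(C)\subseteq I$.

(c) As $\init L$ and $\init E$ are disjoint, Buchberger's criterion gives $\init(J+(L+E))=(\cM,\init L,\init E)$. We have $\ell\cdot(C+E)\subseteq J+(L+E)$ and $z\notin\init L\cup\init E$. Therefore
\[
\init(C+E)\subseteq\init L\cup N_\cM(z)\cup\init E=\init C\cup\init E .
\]
The left side has $\dim C+\dim E$ elements, so the union on the right is disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}\textup{(d)}]
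Suppose $R_Z$ is LG-quadratic. By Lemma~\ref{lem:rigid}, $Z$ is good for some $S$ and some monomial order. Starting from $H$, add $a_4,b_4,c_4,d_4$ in turn and apply Lemma~\ref{lem:end} each time. For each leg $\alpha$ we get $\lambda_\alpha,u_\alpha,p_\alpha,q_\alpha$. From now on put $J=J_H$ and $\cM=\cM_H$. Then $\delta_\cM(q_\alpha)=0$ and $\delta_\cM(p_\alpha)=1$. The eight variables $p_\alpha,q_\alpha$ are distinct, by the strict inequalities in Lemma~\ref{lem:end}.

The form $\lambda_\alpha(u_\alpha)$ is a nonzerodivisor on $S/J$, whereas $\lambda_\alpha(\alpha_2)f_{\alpha_3,s}\in J$. So $u_\alpha$ is not a multiple of $\alpha_2$. Replacing the column $\alpha_3$ by the combination $u_\alpha$ does not change $J$, because the only neighbors of $\alpha_3$ in $H$ are the adjacent vertices $\alpha_1,\alpha_2$. We may thus assume $u_\alpha=\alpha_3$. By Lemma~\ref{lem:basic}(c), \emph{the four vectors $\lambda_\alpha$ are pairwise independent}.

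Fix a leg $\alpha$, and let $K_\alpha\in\{K,K'\}$ be its hub. Choose $\mu$ independent of $\lambda_\alpha$, and write $X_j=\mu(\alpha_j)$ and $Y_j=\lambda_\alpha(\alpha_j)$. Define subspaces $L_k$ and $C_k=C_k^\alpha$ by
\[
\begin{array}{c|l|l}
k&L_k&C_k\\ \hline
0&\langle Y_3\rangle&\langle Y_3,Y_2\rangle\\
1&\langle Y_3\rangle&\langle Y_3,X_3\rangle\\
2&\langle Y_3,Y_2\rangle&\langle Y_3,Y_2,Y_1\rangle\\
3&\langle Y_3,Y_2,X_3\rangle&\langle Y_3,Y_2,X_3,X_2\rangle\\
4&&\langle Y_3,X_3\rangle+\langle\lambda_\alpha(v)\mid v\in K_\alpha\rangle .
\end{array}
\]
The space $J_2$ is spanned by the binomials $\mu(i)\lambda_\alpha(j)-\mu(j)\lambda_\alpha(i)$ for $ij\in E(H)$, no two of which share a term. From this one reads off that, for $0\le k\le3$, the space of linear forms in $(J+(L_k)):(C_k)$ is $C_{k+1}$.

All these spaces are tame. For $L_0$ and $C_0$ this follows from Lemma~\ref{lem:tame}(a), since $\init L_0=\{q_\alpha\}$, $\init C_0=\{q_\alpha,p_\alpha\}$, and $f_{\alpha_2,\alpha_3}\in(C_0)$. Lemma~\ref{lem:tame}(b) then shows in turn that $C_1,C_2,C_3$ are tame, and that $\init C_1=\{q_\alpha,r\}$, where $N_\cM(p_\alpha)=\{r\}$. Here $r\ne p_\alpha$, as $\{p_\alpha^2\}$ is not a component of $\cM$. So $\init L_3=\{q_\alpha,r,p_\alpha\}$, and every element of $\cM$ divisible by a variable in $\init L_3$ is divisible by one in $\init C_1$. Since $C_1\subseteq L_3$, Lemma~\ref{lem:tame}(a) shows that $L_3$ is tame. Hence so is $C_4$.

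Now take $\alpha\in\{a,b\}$ and $\beta\in\{c,d\}$. Since $\lambda_\alpha$ and $\lambda_\beta$ are independent, $C_k^\alpha\cap C_l^\beta=0$ for all $k$ and $l$. The sets $\init C_0^\alpha$ and $\init C_0^\beta$ are disjoint. Apply Lemma~\ref{lem:tame}(c) four times along the leg $\alpha$ with $E=C_0^\beta$, and then four times along the leg $\beta$ with $E=C_4^\alpha$. We find that $\init C_4^\alpha$ and $\init C_4^\beta$ are disjoint. In particular,
\[
\init\lambda_\alpha(s)\ne\init\lambda_\beta(s)\qquad\text{for all }\alpha\in\{a,b\},\ \beta\in\{c,d\}.
\]
But all elements of the plane $V_s$ outside one line have the same leading variable. So at least three of the four pairwise independent forms $\lambda_a(s),\dots,\lambda_d(s)$ have the same leading variable, a contradiction.
\end{proof}

\section{Koszul Graphs with Small Clique Number}\label{sec:small}

\noindent
The following corollary contains Theorem~\ref{second}(b). The equivalence of its first two conditions was obtained for clique number at most three in \cite[5.1]{LMMP}.

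\begin{cor}
For a graph $G$ with clique number at most $5$ and any field $\kk$, the following are equivalent:
\begin{enumerate}
\item $J_G$ is Koszul.
\item $G$ is claw-free and all of its blocks are closed.
\item $R_G$ is LG-quadratic.
\end{enumerate}
\end{cor}

\begin{proof}
(a)$\Rightarrow$(b): A block $B$ that is not closed contains an induced net, so $B$ has a hub $K$ by Lemma~\ref{lem:hub}(b). As $B$ has no cut vertex, each attachment in $K$ has at least two elements. Lemma~\ref{lem:hub}(a) then gives $|K|\ge6$.

(b)$\Rightarrow$(c): An induced cycle or tent lies in a single block, so $G$ is chordal and tent-free, and $J_G$ is Koszul. Closed graphs have quadratic Gr\"obner bases, so Proposition~\ref{prop:blocks} applies.

(c)$\Rightarrow$(a) holds for every algebra.
\end{proof}

The graph $Z$ satisfies (a) but neither (b) nor (c), so the bound $5$ is sharp. On the other hand, a second hub does not by itself prevent $R_G$ from being G-quadratic, since a change of coordinates may mix the columns.

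\begin{example}
Let $G$ consist of the triangles $\{0,1,2\}$ and $\{0,3,4\}$ with pendant edges $ii'$ for $1\le i\le4$. Both triangles are hubs. Choose coordinates in which the columns $0,1,2,3,4,1',2',3',4'$ are
\[
\begin{pmatrix}
z_1&z_7+z_9&z_8+z_{10}&z_2&z_{13}&z_7+z_{14}&z_4&z_5&z_{18}\\
z_7&z_8&z_{11}&z_2+z_{12}&z_3&z_{15}-z_{10}&z_{16}&z_5+z_{17}&z_6
\end{pmatrix},
\]
and use the reverse lexicographic order with $z_1>\dots>z_{18}$. The two triangles give the leading monomials $z_7^2,z_7z_8,z_8^2$ and $z_1z_2,z_1z_3,z_2z_3$. The quadrics $f_{0,2}-f_{1,1'}$, $f_{2,2'}$, $f_{3,3'}$, $f_{4,4'}$ give $z_9z_{10}$, $z_4z_{11}$, $z_5z_{12}$, $z_6z_{13}$. These ten monomials define a ring with Hilbert series $(1+2t)^2(1+t)^4/(1-t)^{10}$, which equals that of $R_G$ by Proposition~\ref{prop:blocks}. So $R_G$ is G-quadratic.
\end{example}

We do not know a characterization of the graphs for which $R_G$ is G-quadratic. We also do not know whether $R_G$ can be LG-quadratic when some block of $G$ has two hubs.

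\end{document}
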